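\documentclass[11pt, a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\mean}[1]{\big\langle #1 \big\rangle}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Ex}[Thm]{Example}
\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}
\numberwithin{equation}{section}

\title[Coincidence Reidemeister zeta functions via mean values]
{P\'olya--Carlson dichotomy for coincidence Reidemeister zeta functions
  via mean values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short and elementary proof of the theorem of Fel'shtyn and
  Klopsch on coincidence Reidemeister zeta functions of torsion-free
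  nilpotent groups of finite rank.

  The natural boundary, originally obtained from the P\'olya--Carlson
  theorem and the Hadamard quotient theorem, is read off from the sign
  of a mean value.  The argument exhibits a dense set of boundary
  points at which the zeta function tends to zero, and a small
  modification removes the hypothesis on the archimedean absolute
  values of the eigenvalues.
\end{abstract}

\maketitle

%%%%%

\section{Introduction} \label{sec:introduction}

The fixed points of a continuous map, and the coincidence points of two
maps, fall into classes that are indexed by twisted conjugacy classes
in a fundamental group; see~\cite{Fe00}.  Counting these classes for
all iterates leads to zeta functions that can be defined and studied
purely in terms of groups.

Let $\varphi,\psi$ be endomorphisms of a group~$G$, written on the
right.  The rule
\begin{equation} \label{equ:action}
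  x * g = (g\varphi)^{-1} x \, (g\psi)
\end{equation}
defines a right action of $G$ on itself.  Its orbits are the
\emph{coincidence Reidemeister classes}; they form a set
$\mathcal{R}(\varphi,\psi)$ of cardinality $R(\varphi,\psi)$.  The pair
$(\varphi,\psi)$ is \emph{tame} if $R(\varphi^n,\psi^n) < \infty$ for
every $n \in \N = \{1,2,\ldots\}$, and then its \emph{coincidence
  Reidemeister zeta function} is
\[
  Z_{\varphi,\psi}(s) = \exp \left( \sum_{n=1}^\infty
    \frac{R(\varphi^n,\psi^n)}{n} s^n \right).
\]
We write $\mathbb{P}$ for the set of primes, $\abs{\cdot}_p$ for the
absolute value on $\overline{\Q}_p$ with $\abs{p}_p = 1/p$, and
$\abs{\cdot}_\infty$ for the one on~$\C$.  For $m \in \N$, let
$\chi_m \colon \N \to \{0,1\}$ be the indicator function of the
multiples of~$m$.  The following example, due to Everest, Stangoe and
Ward~\cite{EvStWa05}, shows how a natural boundary comes about.

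\begin{Ex} \label{exa:doubling}
  Let $\varphi$ be multiplication by $2$ on $G = \Z[\frac13]$, and let
  $\psi = \mathrm{id}_G$.  Then $R(\varphi^n,\psi^n) = (2^n-1) f(n)$,
  where
  \[
    f(n) = \abs{2^n-1}_3 = 1 - \sum_{j=0}^\infty \frac{2}{3^{j+1}} \,
    \chi_{2 \cdot 3^j}(n).
  \]
  The series $\sum_n \chi_m(n) s^n = s^m/(1-s^m)$ has poles at the
  $m$th roots of unity.  All coefficients in the sum over $j$ have the
  same sign, so the poles at a root of unity of order $3,9,27,\ldots$
  cannot cancel.  Thus $\sum_n f(n)s^n$ cannot be continued across the
  unit circle, nor $Z_{\varphi,\psi}(s)$ across
  $\abs{s}_\infty = \frac12$.
\end{Ex}

In general $f$ is a product of several such factors, and its expansion
has coefficients of both signs.  What survives is the inequality
$f(pn) \le f(n)$.  The point of this paper is that this inequality,
which is strict for suitable~$n$, already rules out cancellation.

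To state the theorem, let $G$ be torsion-free nilpotent of class $c$
and of finite Pr\"ufer rank.  Let $\overline{\gamma}_k(G)$ consist of
the elements that have finite order modulo the $k$th term of the lower
central series.  Then
\begin{equation} \label{equ:series}
  G = \overline{\gamma}_1(G) \ge \overline{\gamma}_2(G) \ge \ldots \ge
  \overline{\gamma}_{c+1}(G) = 1
\end{equation}
is a central series of fully invariant subgroups with torsion-free
factors $G_k = \overline{\gamma}_k(G)/\overline{\gamma}_{k+1}(G)$; see
\cite[Chap.~11, Lem.~1.8]{Pa77}.  We denote by $d_k$ the dimension of
$\Q \otimes_\Z G_k$, which is finite, and by $\varphi_k,\psi_k$ the
endomorphisms induced on $G_k$ and on this vector space.

\begin{Thm}[{Fel'shtyn and Klopsch~\cite[Thm.~1.4]{FeKl22}}]
  \label{thm:main}
  Let $G$ be a torsion-free nilpotent group of finite Pr\"ufer rank and
  class~$c$, with a tame pair $(\varphi,\psi)$ of endomorphisms.

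  \smallskip

  \textup{(1)} For every $n \in \N$, the set
  $\mathcal{R}(\varphi^n,\psi^n)$ is in bijection with
  $\prod_{k=1}^c \mathcal{R}(\varphi_k^{\,n},\psi_k^{\,n})$.  In
  particular,
  $R(\varphi^n,\psi^n) = \prod_{k=1}^c R(\varphi_k^{\,n},\psi_k^{\,n})$.

  \smallskip

  \textup{(2)} Assume that, for each $k$, the maps $\varphi_k,\psi_k$
  are simultaneously triangularisable over~$\overline{\Q}$, with
  diagonal entries $\xi_{k,1},\ldots,\xi_{k,d_k}$ and
  $\eta_{k,1},\ldots,\eta_{k,d_k}$.  Embed the number field $L_k$
  generated by these entries into $\C$ and into each
  $\overline{\Q}_p$, in any way.  Then there are sets
  $I_k(p) \subseteq \{1,\ldots,d_k\}$, for $p \in \mathbb{P}$, with the
  following properties.
  \begin{enumerate}[\rm (i)]
  \item Both $\prod_{i \in I_k(p)} (X - \xi_{k,i})$ and
    $\prod_{i \in I_k(p)} (X - \eta_{k,i})$ lie in $\Z_p[X]$, so that
    $\abs{\xi_{k,i}}_p, \abs{\eta_{k,i}}_p \le 1$ for $i \in I_k(p)$.
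  \item For every $n \in \N$, we have
    $\abs{\xi_{k,i}^{\,n} - \eta_{k,i}^{\,n}}_p = 1$ for all $i$ and
    almost all~$p$, and
    \begin{align*}
      R(\varphi_k^{\,n},\psi_k^{\,n})
      & = \prod_{p \in \mathbb{P}} \, \prod_{i \in I_k(p)}
        \abs{\xi_{k,i}^{\,n} - \eta_{k,i}^{\,n}}_p^{-1} \\
      & = \prod_{i=1}^{d_k}
        \abs{\xi_{k,i}^{\,n} - \eta_{k,i}^{\,n}}_\infty \cdot
        \prod_{p \in \mathbb{P}} \, \prod_{i \notin I_k(p)}
        \abs{\xi_{k,i}^{\,n} - \eta_{k,i}^{\,n}}_p .
    \end{align*}
  \end{enumerate}

  \textup{(3)} In the situation of \textup{(2)}, let $\mathbf{P}_k$ be
  the set of primes $p$ such that
  $\prod_{i \notin I_k(p)} \abs{\xi_{k,i}^{\,n} - \eta_{k,i}^{\,n}}_p
  \ne 1$ for some~$n$.  Assume that every $\mathbf{P}_k$ is finite and
  that $\abs{\xi_{k,i}}_\infty \ne \abs{\eta_{k,i}}_\infty$ for all
  $k$ and~$i$.  If $\abs{\xi_{k,i}}_p = \abs{\eta_{k,i}}_p$ for some
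  $k$, some $p \in \mathbf{P}_k$ and some $i \notin I_k(p)$, then the
  circle of convergence of $Z_{\varphi,\psi}(s)$ is a natural boundary.
  Otherwise $Z_{\varphi,\psi}(s)$ is a rational function.
\end{Thm}

Numbering the eigenvalues along the diagonal spells out the ordering
convention used in~\cite{FeKl22}; see Remark~\ref{rmk:numbering}.

The depth of the theorem lies in the natural boundary.  Fel'shtyn and
Klopsch deduce it from a lemma of Bell, Miles and
Ward~\cite[Lem.~17]{BeMiWa14}, which rests on the P\'olya--Carlson
theorem and the Hadamard quotient theorem.  The recent
paper~\cite{FeSl26} takes the same route.  More general dichotomies are
due to Byszewski, Cornelissen and Houben~\cite[Thm.~C]{ByCoHo22}, who
use an extension of the P\'olya--Carlson theorem, and to Baril
Boudreau, Holmes and Nguyen~\cite{BaHoNg23}, who use the Subspace
Theorem.  Our proof needs none of these results.  Apart from the
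properties of~\eqref{equ:series}, it uses only textbook facts.

The closest precedents are direct computations of radial limits at
roots of unity of prime power order.  Besides
Example~\ref{exa:doubling}, these are \cite[Thm.~9]{BeMiWa14}, which
treats $\prod_{p \in S} \abs{r^n-1}_p$ for one rational number $r$ by a
case analysis of the valuations of~$n$, and
\cite[Lem.~4.13]{ByCoHo20}, which treats powers of $\abs{n}_p$ by a
functional equation.  The idea of looking at these points is taken from
there.  We reach the general case without evaluating any $p$-adic
factor.

The paper is arranged as follows.  Sections~\ref{sec:nilpotent}
and~\ref{sec:abelian} prove parts (1) and~(2).  They are streamlined
versions of known arguments.  The first is Roman'kov's
induction~\cite{Ro11}, as adapted in \cite[Prop.~2.1]{FeKl22}.  The
second follows \cite[Prop.~3.4]{FeKl22}, a relative of a formula of
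Miles~\cite{Mi08}, but dispenses with profinite completions and with
the structure theory of $\Z_p$-modules of finite rank.
Section~\ref{sec:dichotomy} contains the new step,
Lemma~\ref{lem:key}, and completes the proof.

Section~\ref{sec:complements} is not needed for the theorem as stated.
There we show that the condition
$\abs{\xi_{k,i}}_\infty \ne \abs{\eta_{k,i}}_\infty$ can be dropped.
For automorphisms of solenoids this was conjectured in~\cite{BeMiWa14}
and proved in~\cite{BaHoNg23}; here, too, our contribution is the
elementary proof.

%%%%%

\section{Nilpotent groups} \label{sec:nilpotent}

For endomorphisms $\varphi,\psi$ of an abelian group $A$ we have
$\mathcal{R}(\varphi,\psi) = A/A\delta$, where $\delta = \psi-\varphi$.
Suppose that $A$ is torsion-free of finite rank and that $A/A\delta$ is
finite.  Then $\delta$ is surjective on the finite-dimensional space
$\Q \otimes_\Z A$.  Hence it is bijective there, and injective on~$A$.

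\begin{Prop} \label{pro:nilpotent}
  Let $\varphi,\psi$ be endomorphisms of a torsion-free nilpotent group
  $G$ of finite rank and class~$c$, with $R(\varphi,\psi) < \infty$.
  Then $\mathcal{R}(\varphi,\psi)$ is in bijection with
  $\prod_{k=1}^c \mathcal{R}(\varphi_k,\psi_k)$.
\end{Prop}

\begin{proof}
  We show by induction on $k$ that the action \eqref{equ:action} of
  $H = G/\overline{\gamma}_{k+1}(G)$ on itself is free and that its
  orbits correspond to the elements of
  $\prod_{j=1}^k \mathcal{R}(\varphi_j,\psi_j)$.  This is trivial for
  $k=0$.  For $k \ge 1$, put $A = G_k$ and $\delta = \psi_k-\varphi_k$,
  and let $x \in H$.

  Since $H/A$ acts freely on itself, $x*g \in xA$ holds only for
  $g \in A$.  So the $H$-orbits lying over the orbit of $xA \in H/A$
  correspond to the $A$-orbits in the coset~$xA$.  As $A$ is central,
  $a \in A$ acts on $xA$ as multiplication by~$a\delta$.  Over each
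  orbit in $H/A$ there lies therefore a copy of
  $A/A\delta = \mathcal{R}(\varphi_k,\psi_k)$, which gives the
  bijection.  Moreover, $H$ has at most $R(\varphi,\psi)$ orbits, so
  $A/A\delta$ is finite and $\delta$ is injective.  Hence $x*g = x$
  forces $g = 1$.
\end{proof}

%%%%%

\section{Abelian groups of finite rank} \label{sec:abelian}

\begin{Prop} \label{pro:abelian}
  Part \textup{(2)} of Theorem~\textup{\ref{thm:main}} holds for every
  tame, simultaneously triangularisable pair $(\varphi,\psi)$ of
  endomorphisms of a torsion-free abelian group $A$ of finite rank~$d$.
\end{Prop}

\begin{proof}
  We drop the index $k$.  Fix a prime $p$, and consider
  \[
    V = \Q_p \otimes_\Z A \; \supseteq \; M = \Z_p \otimes_\Z A \;
    \supseteq \; D = \bigcap_{m \in \N} p^m M.
  \]
  Then $D$ is a $\Q_p$-subspace of $V$, invariant under $\varphi$
  and~$\psi$.  We claim that the $\Z_p$-module $\Lambda = M/D$ is a
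  lattice in $W = V/D$.  It contains a basis of~$W$, so it is open and
  hence closed.  The closed sets $p^m\Lambda$ decrease to $\{0\}$, so
  one of them misses the compact unit sphere of the maximum norm
  for that basis.  Being stable under multiplication by~$p$, it lies in
  the unit ball.  The claim follows.

  Extend scalars to $\overline{\Q}_p$, and take an invariant flag
  $0 = V_0 \subset \ldots \subset V_d$ such that $\varphi,\psi$ act on
  $V_i/V_{i-1}$ as $\xi_i,\eta_i$.  Let $I(p)$ be the set of $i$ for
  which $V_{i-1}$ and $V_i$ have different images in
  $\overline{\Q}_p \otimes_{\Q_p} W$.  On this quotient $\varphi,\psi$
  are then triangular with diagonal entries $\xi_i,\eta_i$, for
  $i \in I(p)$.  Both maps preserve the lattice $\Lambda$, so their
  characteristic polynomials on $W$ lie in $\Z_p[X]$.  This proves~(i).

  Let $\delta = \psi^n - \varphi^n$.  By tameness $A/A\delta$ is
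  finite, so $\delta$ is bijective on~$V$, and $D\delta = D$.  The
  Sylow $p$-subgroup of $A/A\delta$ is thus
  $\Z_p \otimes_\Z (A/A\delta) \cong M/M\delta \cong
  \Lambda/\Lambda\delta$, of order
  \[
    \abs{\det(\delta \vert_W)}_p^{-1} = \prod_{i \in I(p)}
    \abs{\xi_i^{\,n} - \eta_i^{\,n}}_p^{-1}.
  \]
  Multiplying over all $p$ gives the first formula in~(ii).  The second
  follows from the product formula for the non-zero rational number
  $\det \delta = \pm \prod_{i=1}^d (\xi_i^{\,n} - \eta_i^{\,n})$.
  Finally, each $\xi_i^{\,n} - \eta_i^{\,n}$ is a non-zero algebraic
  number, and so a unit at almost all places.
\end{proof}

%%%%%

\section{Mean values and the dichotomy} \label{sec:dichotomy}

The \emph{mean} of a bounded sequence $w \colon \N \to \C$ is
\[
  \mean{w(n)} = \lim_{r \to 1^-} (1-r) \sum_{n=1}^\infty w(n) r^n,
\]
provided that the limit exists.  The expression after the limit sign is
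bounded by $\sup_n \abs{w(n)}_\infty$, so means pass to uniform limits.
In particular, null sequences have mean~$0$.  Summing a geometric
series shows that, for $\abs{\omega}_\infty \le 1$,
\begin{equation} \label{equ:basic-mean}
  \mean{\chi_m(n) \, \omega^n} =
  \begin{cases}
    1/m & \text{if $\omega^m = 1$,} \\
    0 & \text{otherwise.}
  \end{cases}
\end{equation}
Likewise, if $w \ge 0$ has a mean and takes a value $\ge \varepsilon$
in every block of $N$ consecutive positive integers, then
$\mean{w(n)} \ge \varepsilon/N$.

Using non-zero means to detect singularities is a classical device;
compare Hecke~\cite{He22}.  The first two steps of the next proof are
also standard in the theory of arithmetic functions, where
\eqref{equ:identity} amounts to the evaluation of Ramanujan's sum for a
prime power; compare~\cite{ScSp94}.

\begin{Lem} \label{lem:key}
  Let $t \ge 1$.  For $1 \le j \le t$, let $p_j$ be a prime and let
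  $\alpha_j \in \overline{\Q}_{p_j}$ have absolute value $1$ without
  being a root of unity.  Put
  \[
    f(n) = \prod_{j=1}^t \abs{1-\alpha_j^{\,n}}_{p_j}.
  \]
  Then $\mean{f(n)\zeta^n}$ exists and is negative for every root of
  unity $\zeta \in \C$ whose order $q > 1$ is a power of $p = p_1$.
\end{Lem}

\begin{proof}
  First, $f$ is a uniform limit of linear combinations of
  the~$\chi_m$.  Indeed, for $0 < \varepsilon \le 1$, the units $x$ of
  $\Q_{p_j}(\alpha_j)$ with $\abs{1-x}_{p_j} \le \varepsilon$ form an
  open subgroup of the compact unit group.  Hence
  $\abs{1-\alpha_j^{\,n}}_{p_j} \le \varepsilon$ holds precisely for
  the multiples $n$ of some $m(\varepsilon) \in \N$.  Therefore
  $\abs{1-\alpha_j^{\,n}}_{p_j}$ differs from
  $1 - \frac1N \sum_{l=1}^N \chi_{m(l/N)}(n)$ by at most~$1/N$.  Now
  multiply over~$j$, using
  $\chi_m \chi_{m'} = \chi_{\operatorname{lcm}(m,m')}$.

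  Second, the identity
  \begin{equation} \label{equ:identity}
    (q - q/p) \, \mean{w(n)\zeta^n} = \mean{w(qn) - w(qn/p)}
  \end{equation}
  holds for $w = \chi_m$.  If $q \mid m$, both sides equal $(q-q/p)/m$
  by~\eqref{equ:basic-mean}.  If $q \nmid m$, both sides vanish,
  because $\zeta^m \ne 1$ and $\chi_m(qn) = \chi_m(qn/p)$.  By
  linearity and uniform approximation, \eqref{equ:identity} holds for
  $w = f$, and both means exist.

  It remains to show that $\Delta(n) = f(qn/p) - f(qn)$ has positive
  mean.  For $\beta = \alpha_j^{\,qn/p}$ we have
  \[
    \abs{1-\beta^p}_{p_j} = \abs{1-\beta}_{p_j} \,
    \abs{1 + \beta + \ldots + \beta^{p-1}}_{p_j} \le
    \abs{1-\beta}_{p_j},
  \]
  so $\Delta \ge 0$.  Choose $n_0$ with
  $\abs{1-\alpha_1^{\,n_0}}_p < 1$.  For $j=1$ and $n = n_0$ the
  inequality is strict, since $\beta \ne 1$ and
  $1 + \beta + \ldots + \beta^{p-1}$ reduces to $p = 0$ in the residue
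  field.  No factor of $f$ ever vanishes, so $\Delta(n_0) > 0$.  As
  $\Delta$ is a uniform limit of periodic sequences, there is
  $m_0 \in \N$ such that
  \begin{equation} \label{equ:progression}
    \Delta(n) \ge \Delta(n_0)/2 \qquad \text{for all
      $n \equiv n_0 \pmod{m_0}$.}
  \end{equation}
  Thus $\mean{\Delta(n)} > 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Part (1) is Proposition~\ref{pro:nilpotent} applied to
  $(\varphi^n,\psi^n)$.  It shows that each pair $(\varphi_k,\psi_k)$
  is tame, so Proposition~\ref{pro:abelian} gives part~(2).

  For (3), we start as in \cite{BeMiWa14,FeKl22}.  By (1), (2) and the
  finiteness of the sets $\mathbf{P}_k$, the number
  $R(\varphi^n,\psi^n)$ is a product of a fixed finite list of non-zero
  factors
  \[
    \abs{\xi^n - \eta^n}_v = \max \{ \abs{\xi}_v, \abs{\eta}_v \}^n
    \cdot \abs{1-\rho^n}_v .
  \]
  Here $(\xi,\eta)$ is one of the pairs $(\xi_{k,i},\eta_{k,i})$, the
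  symbol $v$ stands for $\infty$ or a prime, and we put
  $\rho = \eta/\xi$ if $\abs{\eta}_v \le \abs{\xi}_v$ and
  $\rho = \xi/\eta$ otherwise.  No $\rho$ is a root of unity.  If $v$
  is a prime and $\abs{\rho}_v < 1$, then $\abs{1-\rho^n}_v = 1$.
  Collecting terms, we obtain
  \[
    R(\varphi^n,\psi^n) = b^n \, h(n) \, f(n), \qquad h(n) =
    \prod_{\nu=1}^\ell \abs{1-\rho_\nu^{\,n}}_\infty .
  \]
  Here $b > 0$, each $\abs{\rho_\nu}_\infty < 1$, and $f$ is a product
  as in Lemma~\ref{lem:key}, possibly empty.  It has one factor for
  each triple $(k,p,i)$ with $p \in \mathbf{P}_k$, $i \notin I_k(p)$
  and $\abs{\xi_{k,i}}_p = \abs{\eta_{k,i}}_p$.

  Suppose that there is no such triple, so that $f = 1$.  The non-real
  $\rho_\nu$ arise from the non-real roots of the non-zero rational
  polynomials
  $\det(X\varphi_k - \psi_k) = \prod_i (\xi_{k,i}X - \eta_{k,i})$ by
  inverting those outside the closed unit disc.  Hence they come in
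  conjugate pairs.  The real $\rho_\nu$ lie in $(-1,1)$.  Therefore
  \begin{equation} \label{equ:expansion}
    h(n) = \prod_{\nu=1}^\ell (1-\rho_\nu^{\,n}) =
    \sum_{E \subseteq \{1,\ldots,\ell\}} (-1)^{\abs{E}} \,
    \omega_E^{\,n}, \qquad \text{where
      $\omega_E = \prod_{\nu \in E} \rho_\nu$,}
  \end{equation}
  and
  $Z_{\varphi,\psi}(s) = \prod_E (1 - b\,\omega_E s)^{(-1)^{\abs{E}+1}}$
  is rational.

  Now suppose that there is such a triple.  As $hf$ is bounded,
  $Z = Z_{\varphi,\psi}$ is holomorphic and non-zero for
  $\abs{s}_\infty < 1/b$, and there
  \[
    s \, Z'(s)/Z(s) = \sum_{n=1}^\infty h(n) f(n) (bs)^n .
  \]
  Since $h(n) \to 1$, Lemma~\ref{lem:key} gives
  $\mean{h(n)f(n)\zeta^n} = \mean{f(n)\zeta^n} < 0$ for every
  $\zeta \ne 1$ of $p_1$-power order.  So $Z'/Z$ is unbounded near each
  of the points $\zeta/b$, and these are dense in the circle
  $\abs{s}_\infty = 1/b$.  If $Z$ extended meromorphically across some
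  point of this circle, then $Z'/Z$ would too, and its poles would be
  dense in an arc, which is impossible.  Thus the circle is the circle
  of convergence of $Z$ and a natural boundary.
\end{proof}

\begin{Rmk}
  Put $\kappa = -\mean{f(n)\zeta^n} > 0$.  Integrating $Z'/Z$ along a
  radius yields
  $\abs{Z_{\varphi,\psi}(r\zeta/b)}_\infty = (1-r)^{\kappa + o(1)}$ as
  $r \to 1^-$.  So the boundary zeros found in~\cite{EvStWa05} for
  Example~\ref{exa:doubling} are a general phenomenon.
\end{Rmk}

%%%%%

\section{Two complements} \label{sec:complements}

\begin{Prop}
  Part \textup{(3)} of Theorem~\textup{\ref{thm:main}} remains true
  without the assumption that
  $\abs{\xi_{k,i}}_\infty \ne \abs{\eta_{k,i}}_\infty$.
\end{Prop}

\begin{proof}
  Now we only know that $\abs{\rho_\nu}_\infty \le 1$ and that no
  $\rho_\nu$ is a root of unity.  This affects neither
  \eqref{equ:expansion} nor the rational case.  In the other case it
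  suffices to prove that $\mean{h(n)f(n)\zeta^n} < 0$ whenever the
  order $q$ of $\zeta$ is a sufficiently large power of $p = p_1$.

  Take $q$ so large that no $\omega = \omega_E$ is a root of unity of
  order divisible by~$q$.  Then \eqref{equ:identity} generalises to
  \[
    (q-q/p) \, \mean{w(n) \, \omega^n \zeta^n} =
    \mean{\big( w(qn) - w(qn/p) \big) \, \omega^{qn}} .
  \]
  Again we need only check $w = \chi_m$.  If $q \nmid m$, the choice of
  $q$ gives $(\omega\zeta)^m \ne 1$, and both sides vanish.  If
  $q \mid m$, the choice of $q$ makes $\omega^m = 1$ equivalent to
  $\omega^{pm} = 1$; both sides equal $(q-q/p)/m$ when this holds, and
  $0$ when it does not.  Taking $w=f$ and using~\eqref{equ:expansion},
  we obtain
  \[
    (q-q/p) \, \mean{h(n)f(n)\zeta^n} = - \mean{\Delta(n) \, h(qn)}.
  \]

  With $m_0$ as in \eqref{equ:progression}, let $2\varepsilon > 0$ be
  the least of the numbers $\abs{1-\rho_\nu^{\,q m_0 j}}_\infty$, for
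  $1 \le \nu,j \le \ell$.  Consider $\ell+1$ consecutive members $n$ of
  the progression in~\eqref{equ:progression}.  Since
  $\abs{1-\rho_\nu^{\,e}}_\infty \le \abs{1-\rho_\nu^{\,a}}_\infty +
  \abs{1-\rho_\nu^{\,a+e}}_\infty$ for $a,e \in \N$, each $\rho_\nu$
  satisfies $\abs{1-\rho_\nu^{\,qn}}_\infty < \varepsilon$ for at most
  one of them.  So one of them has $h(qn) \ge \varepsilon^\ell$.  Hence
  the non-negative sequence $\Delta(n)h(qn)$ has positive mean.
\end{proof}

\begin{Rmk} \label{rmk:numbering}
  In the statement of \cite[Thm.~1.4]{FeKl22}, the numbering is
  described by the requirement that $\varphi_k^{\,n} - \psi_k^{\,n}$
  has the eigenvalues $\xi_{k,i}^{\,n} - \eta_{k,i}^{\,n}$ for all~$n$.
  The proofs there use the diagonal numbering.  We explain why nothing
  is lost by doing so.

  Drop the index $k$, let $(\xi_i',\eta_i')$ be any pairing that meets
  the requirement, and let $N$ be the number of roots of unity in~$L$.
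  The group $\Gamma$ of $N$th powers in $L^\times$ is torsion-free.  So
  the linearly independent sequences $(\gamma^u)_{u \ge 0}$, for
  $\gamma \in \Gamma$, span an integral domain $L[\Gamma]$.  Over this
  domain, $\prod_i (X - \xi_i^{1+Nu} + \eta_i^{1+Nu})$ equals its
  primed analogue, and so has the same roots.  By tameness
  $\xi_i^N \ne \eta_i^N$, and likewise for the primed pairs.  Comparing
  the coefficients of the roots, we find that, after renumbering, each
  $(\xi_i',\eta_i')$ is $(\xi_i,\eta_i)$ or $(-\eta_i,-\xi_i)$.  Such a
  swap changes neither $\abs{\xi_i^{\,n} - \eta_i^{\,n}}_v$ nor
  $\{\abs{\xi_i}_v,\abs{\eta_i}_v\}$.  Thus the whole theorem carries
  over to the primed pairing, except for the claim in (2)(i) that the
  coefficients lie in~$\Z_p$.

  That claim can fail for a pairing that is not diagonal.  Put
  $x = 1+\mathrm{i}$, $y = 2+\mathrm{i}$, $z = \frac13$, and let
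  $(\varphi,\psi)$ act on the six summands of
  $\Z[\mathrm{i}]^2 \oplus \Q(\mathrm{i})^4$ by the scalars
  \[
    (x,y), \quad (y,x), \quad (-x,z), \quad (z,-x), \quad (-y,-z),
    \quad (-z,-y).
  \]
  The diagonal pairing consists of these pairs and their complex
  conjugates.  Negating the six conjugate pairs gives another pairing
  that meets the requirement.  For it, (2)(i) would force
  $I(3) = \varnothing$: the pairs not involving $\pm z$ have first
  entries of imaginary part~$1$, and $\mathrm{i} \notin \Q_3$.  This
  contradicts (2)(ii), because $3$ divides
  $R(\varphi^8,\psi^8) = \abs{x^8-y^8}_\infty^4$.
\end{Rmk}

%%%%%

\end{document}
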